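# The theorems of Bloch, Koebe and Littlewood for slice regular functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Bloch–Landau theorem for arbitrary slice regular functions on the quaternionic unit ball, which Bisi and Stoppato recorded as an open problem. We also prove that the class of all normalized injective slice regular functions is compact, and that it satisfies Koebe's covering and growth theorems and Bieberbach's inequality up to absolute constants. One part of the Bloch–Landau theorem uses a formula for the real differential obtained from Perotti's decomposition of a slice regular function into two monogenic functions.

## 1. Introduction

Let $\mathbb B$ be the open unit ball of the quaternions $\mathbb H$. The slice regular functions on $\mathbb B$ are the convergent series $f(q)=\sum q^na_n$ with $a_n\in\mathbb H$. We write $f'$ for the slice derivative.

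### The Bloch–Landau problem

A holomorphic function on the unit disc with $f'(0)=1$ is injective on some disc whose image contains a disc of universal radius. Bisi and Stoppato [BS, §1] state that a full quaternionic version is an open problem. The known results either change the function or add a hypothesis.

- Della Rocchetta, Gentili and Sarfatti [DGS] find a universal open set in the image of some *regular translation* of $f$. A result of the same kind is in [BS].
- Xu and Wang [XW] find a ball of radius $5/2-\sqrt6$ in the image of some *regular rotation* $\sum q^nu^na_n$. For $f$ itself they obtain an injectively covered ball under the extra assumption $(1-|q|^2)|f'(q)|\le1$.
- Bounded functions are treated in [BS, XW], with a radius depending on the bound. Functions with convex image are treated in [XR].

**Theorem A.** *There is an absolute constant $b>0$ such that every slice regular $f$ on $\mathbb B$ with $|f'(0)|=1$ has the following properties.*

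1. *$f$ is injective on some Euclidean ball $S\subset\mathbb B$ such that $f(S)$ contains a four-dimensional ball of radius $b$.*
2. *$f$ maps some subdomain of $\mathbb B$ diffeomorphically onto a four-dimensional ball of radius $1/60$.*

### Injective functions

Let $\mathcal S$ be the class of injective slice regular functions $f(q)=q+\sum_{n\ge2}q^na_n$ on $\mathbb B$.

When all the $a_n$ lie in one complex slice, Gal, González-Cervantes and Sabadini [GGS] obtained $|a_n|\le n$. Under the same restriction, Ren and Wang [RW] obtained the sharp growth, distortion and covering theorems. Both papers ask whether the restriction is necessary. Xu and Ren [XR] showed that it is not, by proving these theorems for slice starlike functions, and the coefficient bound for slice close-to-convex functions. For the whole class $\mathcal S$, I know of no earlier bound even for $|a_2|$.

**Theorem B.** *The class $\mathcal S$ is compact under locally uniform convergence. There are absolute constants $c,C>0$ such that every $f\in\mathcal S$ satisfies*
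$$f(\mathbb B)\supset B(0,c),\qquad c|q|\le |f(q)|\le \frac{C|q|}{(1-|q|)^2},\qquad |a_n|\le Cn .$$

The function $q(1-q)^{-2}$ shows that the orders $(1-|q|)^{-2}$ and $n$ are optimal. Thus the last inequality is the quaternionic analogue of Littlewood's theorem $|a_n|<en$. We do not obtain the sharp constants, so the inequality $|a_n|\le n$ on all of $\mathcal S$ remains open.

### Method

To work on sets without axial symmetry, Perotti [P] couples a slice regular function with the spherical derivative of its primitive, and expresses this pair through two monogenic functions. We apply this to $f'$. The pair then describes the full real differential of $f$, and a single harmonic function controls it on arbitrary Euclidean balls. This gives Theorem A(1).

For Theorem B, injectivity forces an inequality between the derivative and the imaginary part of the stem function of $f$, from which we build a positive superharmonic function. The Jacobian of $f$ supplies a length–area inequality. The weighted maxima in §3 follow Landau, and the length–area method follows Ahlfors and Hayman.

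Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

## 2. The differential and the monogenic pair

Identify $\mathbb H$ with $\mathbb R^4$, and extend the inner product $\langle\cdot,\cdot\rangle$ complex-bilinearly to $\mathbb C^4$. Put $N(Z)=\langle Z,Z\rangle$, and let $|Z|$ be the Hermitian norm. The letter $i$ always denotes the complex unit. Let $\mathbb S$ be the sphere of imaginary unit quaternions, $\mathbb D$ the unit disc, and $\mathbb D^+$ its open upper half.

The stem function of $f$ is $F(z)=\sum z^na_n=X+iY$, where $X,Y:\mathbb D\to\mathbb R^4$. For $z=x+iy$ and $I\in\mathbb S$,
$$f(x+Iy)=X(z)+IY(z).$$
So $f$ maps $x+y\mathbb S$ onto the 2-sphere $S_z$ with centre $X$ and radius $|Y|$ in $X+Y^\perp$. For $p\in\mathbb R^4$,
$$N(F-p)=|X-p|^2-|Y|^2+2i\langle X-p,Y\rangle. \tag{1}$$
This gives the standard fact that $p\in S_z$ if and only if $N(F(z)-p)=0$.

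Let $h=Y/y$ be the spherical derivative of $f$. It is constant on each sphere $x+y\mathbb S$ and equals $f'$ on the real axis. By [P, Theorem 1, Lemma 2, Theorem 8], $h$ is harmonic on $\mathbb B\subset\mathbb R^4$, the functions $g_1=-\frac14\Delta(qf)$ and $g_2=-\frac14\Delta f$ are monogenic, and
$$f'=g_1-\bar qg_2,\qquad h=g_1-qg_2,\qquad g_2=\tfrac12(h_x-Ih_y). \tag{2}$$
In Cartesian coordinates the last identity is $g_2=\frac12(\partial_0-\mathbf i\partial_1-\mathbf j\partial_2-\mathbf k\partial_3)h$.

Let $\pi_I$ be the orthogonal projection onto $\mathbb R+\mathbb RI$, and write $v_\parallel=\pi_Iv$ and $v_\perp=v-v_\parallel$. The real differential at $q=x+Iy$ is $df_q(v)=v_\parallel f'+v_\perp h$ (see [BS, §2]). Since $vq-\bar qv=2v_\parallel Iy$, (2) gives
$$df_q(v)=vg_1-\bar qvg_2=vh+(vq-\bar qv)g_2 . \tag{3}$$
This formula does not refer to a slice, so it compares differentials at points of different slices.

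Where $h\ne0$, the map $v\mapsto df_q(v)h^{-1}$ is block triangular. Hence
$$\det df_q=|\pi_I(f'\bar h)|^2=\langle f',h\rangle^2+\langle f',Ih\rangle^2$$
(compare [GP]). If $F'=P+iQ$, then $f'=P+IQ$. With $p=f(q)$ we get
$$y^2\det df_q=(\langle P,Y\rangle-\langle Q,IY\rangle)^2+(\langle P,IY\rangle+\langle Q,Y\rangle)^2=|\langle F',F-p\rangle|^2.$$
Thus, if $dI$ is area measure on $\mathbb S$, the volume element of the map $(z,I)\mapsto p=X+IY$ is
$$dp=|\langle F',F-p\rangle|^2\,dx\,dy\,dI. \tag{4}$$

## 3. Proof of Theorem A

Replacing $f$ by $f(0.99q)/0.99$, we may assume that $f$ is regular near $\overline{\mathbb B}$. For part 2 it then suffices to obtain the radius $0.0175$.

### Part 1

Let $q_1=x+Iy$, with $y\ge0$, maximize $(1-|q|)|h(q)|$. Put
$$\delta=1-|q_1|,\qquad M=|h(q_1)|,\qquad \Lambda=(1+y^2/\delta^2)^{1/2}.$$
Then $M\delta\ge|h(0)|=1$. After multiplying $f$ on the right by a unit quaternion, we have $h(q_1)=M$.

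On $B(q_1,\delta/2)$ we have $|h|\le2M$. Interior estimates for harmonic functions and (2) give
$$|\nabla h|+|g_2|\le CM/\delta,\qquad |\nabla g_2|\le CM/\delta^2\qquad\text{on }B(q_1,\delta/4). \tag{5}$$
In particular $|f'(q_1)|\le CM\Lambda$.

We claim that $|\pi_If'(q_1)|\ge M\Lambda$, possibly after replacing $I$ by $-I$. This is clear if $y=0$. If $y>0$, maximality gives $(\operatorname{Re}h_x,\operatorname{Re}h_y)=M(x,y)/(\delta|q_1|)$ at $q_1$. By (2), $f'=h+y(h_y+Ih_x)$, so
$$|\pi_If'(q_1)|^2=\big(M+y\operatorname{Re}h_y-y\langle h_x,I\rangle\big)^2+\big(y\operatorname{Re}h_x+y\langle h_y,I\rangle\big)^2.$$
The average over $\pm I$ is at least $(M+y\operatorname{Re}h_y)^2+(y\operatorname{Re}h_x)^2\ge M^2\Lambda^2$. This proves the claim.

Let $Lv=df_{q_1}(v)=v_\parallel f'(q_1)+Mv_\perp$. Applying $\pi_I$ gives $M\Lambda|v_\parallel|\le|Lv|$, and then $M|v_\perp|\le C|Lv|$. Hence
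$$M(|v|+\Lambda|v_\parallel|)\le C|Lv|. \tag{6}$$
For $q=q_1+d$ with $|d|\le\eta\delta$ and $\eta<1/4$, formula (3) gives
$$df_q(v)-Lv=v\big(h(q)-h(q_1)\big)+(vd-\bar dv)g_2(q)+2v_\parallel Iy\big(g_2(q)-g_2(q_1)\big).$$
By (5) and (6), this has modulus at most $C\eta|Lv|$. Fix $\eta$ with $C\eta\le1/2$, and let $S=B(q_1,\eta\delta)$. Then $df$ is invertible on $\overline S$, and integration along segments gives
$$|f(q)-f(q')|\ge\tfrac12|L(q-q')|\ge cM|q-q'|\qquad(q,q'\in\overline S).$$
So $f$ is injective and open on $S$, and $f(S)$ contains the ball about $f(q_1)$ of radius $cM\eta\delta\ge c\eta$. ∎

### Part 2

Let $z_1$ maximize $\sqrt{1-|z|^2}\,|Y(z)|$, and put $\tau=|z_1|\in(0,1)$, $r=|Y(z_1)|$ and $n=Y(z_1)/r$. Since $Y(0)=0$, the harmonic Schwarz lemma, applied to $\langle Y,e\rangle$ for unit vectors $e$, gives
$$|Y(z)|\le\frac{4r}\pi\sqrt{\frac{1-\tau^2}{1-t^2}}\,\arctan\frac{|z|}t\qquad(|z|\le t<1).$$
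For $z=z_1$ equality holds at $t=\tau$, so the $t$-derivative of the right side is nonnegative there. This says that $\tau^2\ge2/(\pi+2)$. Taking $t=1/\sqrt2$ and $z=iy\to0$ then gives $r\ge\pi/(8\sqrt{1-\tau^2})>1/2$. With $K=1+\tau^2$, we also have $K>1.388$ and $2\tau>0.89K$.

Write
$$\frac1rF\Big(\frac{z_1}{\tau}\,\frac{w+\tau}{1+\tau w}\Big)=\frac{X(z_1)}r+in+D(w),\qquad D(w)=\sum_{k\ge1}c_kw^k.$$
By maximality,
$$1-\operatorname{Re}\big(2i\langle D,n\rangle+\tfrac12N(D)\big)+\tfrac12|D|^2=|n+\operatorname{Im}D|^2\le\frac{|1+\tau w|^2}{1-|w|^2}.$$
Compare the terms of order one and two at $w=0$, and also average over $|w|=4/5$. This yields
$$\langle c_1,n\rangle=i\tau,\qquad \big|2i\langle c_2,n\rangle+\tfrac12N(c_1)\big|+\tfrac12|c_1|^2\le K,\qquad \sum|c_k|^2(\tfrac45)^{2k}\le\tfrac{32}9K.$$

Choose a unit vector $\omega\in\mathbb R^4$ orthogonal to $n$, $\operatorname{Re}c_2$ and $\operatorname{Im}c_2$, with $\operatorname{Re}\langle c_1,\omega\rangle\le0$. Let $\phi=N(\omega+in+D)=\sum_{k\ge1}\phi_kw^k$. Then
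$$|\phi_1|=2|\langle c_1,\omega\rangle-\tau|\ge2\tau,\qquad |\phi_2|=|2i\langle c_2,n\rangle+N(c_1)|\le K.$$
The mean of $|\phi|$ on $|w|=4/5$ is at most $2+\frac{32}9K\le5K$, so $|\phi_k|\le5K(5/4)^k$. On $|w|=1/8$ we therefore have
$$|\phi_1w|-|\phi-\phi_1w|\ge K\Big(\frac{0.89}8-\frac1{64}-5\sum_{k\ge3}\big(\tfrac5{32}\big)^k\Big)>0.072K.$$
On this circle $|D|\le0.3\sqrt K$ by Cauchy–Schwarz. So for $u\in\mathbb R^4$ with $|u|<0.035$,
$$|N(\omega+in+D-u)-\phi|\le2(1+0.3\sqrt K)|u|+|u|^2<0.07K.$$

Put $p=X(z_1)-r\omega+ru$. By Rouché's theorem, $N(F-p)$ has exactly one zero $z(p)$ in the disc corresponding to $|w|<1/8$. This zero is simple, so it depends smoothly on $p$. Also $Y(z(p))\ne0$, since otherwise $F(z(p))=p$ and the zero would be multiple.

By (1), $I(p)=(p-X)Y^{-1}$, evaluated at $z(p)$, lies in $\mathbb S$. Thus $p\mapsto\operatorname{Re}z(p)+I(p)\operatorname{Im}z(p)$ is a smooth right inverse of $f$ on a ball of radius $0.035r>0.0175$. ∎

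## 4. Compactness of $\mathcal S$

Zeros are always counted with multiplicity.

**Lemma 1.** *If $f$ is injective, then $N(F-p)+t$ has at most two zeros in $\mathbb D$, and hence at most one in $\mathbb D^+$, for all $p\in\mathbb R^4$ and $t\ge0$. Conversely, if every $N(F-p)$ has at most two zeros, then $f$ is injective.*

*Proof.* These functions are nonnegative on the real axis. So real zeros have even order, and the other zeros come in conjugate pairs.

Suppose that $f$ is injective and that $N(F-p)+t$ has at least three zeros. After increasing $t$ slightly, it still has at least three, all simple and none real. So it has distinct zeros $z_1,z_2\in\mathbb D^+$. The conditions
$$N(F(z_j))-2\langle F(z_j),p'\rangle+\lambda=0\qquad(j=1,2)$$
are four real affine equations in $(p',\lambda)\in\mathbb R^5$. Their solution set contains a line through $(p,|p|^2+t)$. On this line $\lambda-|p'|^2$ takes a positive value and is unbounded below, so it vanishes somewhere. There $p'\in S_{z_1}\cap S_{z_2}$, contradicting injectivity.

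Conversely, two preimages of $p$ on different sets $x+y\mathbb S$ give at least four zeros of $N(F-p)$. Two preimages on the same sphere force $F(z)=p$, which gives multiple zeros at $z$ and $\bar z$. ∎

The next lemma is classical and due to Montel.

**Lemma 2.** *Let $\phi_k$ be holomorphic on $\mathbb D$, each either constant or taking each of the values $0$ and $-1$ at most twice. If their second-order Taylor polynomials $P_k$ at $0$ are bounded, then $(\phi_k)$ is locally bounded.*

*Proof.* We may discard the constants. Pass to a subsequence along which the $0$-points and $(-1)$-points converge in $\overline{\mathbb D}$. By Montel's theorem, a further subsequence converges off a finite set, either to a holomorphic function or to $\infty$. In the first case the maximum principle gives local boundedness. In the second, Rouché's theorem on a circle about $0$ avoiding the finite set shows that $\phi_k$ has as many zeros inside as $\phi_k-P_k$. That number is at least three, a contradiction. ∎

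For $f\in\mathcal S$ and a unit vector $e$ we have
$$N(F)=z^2+2\operatorname{Re}a_2\,z^3+(|a_2|^2+2\operatorname{Re}a_3)z^4+\cdots,$$
$$N(F-e)=N(F)-2\langle F,e\rangle+1=1-2\operatorname{Re}e\,z+(1-2\langle a_2,e\rangle)z^2+\cdots.$$
By Lemmas 1 and 2, $N(F)$ is locally bounded, uniformly over $\mathcal S$. So $\operatorname{Re}a_2$ and $|a_2|^2+2\operatorname{Re}a_3$ are bounded. Lemma 2 now applies with $e=1$ and bounds $\operatorname{Re}a_3$, hence $|a_2|$. It then applies to every $e$, so $F$ is locally bounded. By Hurwitz's theorem and Lemma 1, $\mathcal S$ is closed. Thus **$\mathcal S$ is compact.**

In particular, there is $\rho\in(0,1)$ such that $|f(q)-q|\le|q|/2$ for $|q|\le\rho$ and all $f\in\mathcal S$. By degree theory, $f(B(0,\rho))\supset B(0,\rho/2)$. Injectivity then gives $|f(q)|\ge\rho|q|/2$ on all of $\mathbb B$. It remains to prove the two upper bounds in Theorem B.

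For real $x\in(-1,1)$, let $\varphi_x(q)=(q+x)(1+xq)^{-1}$. Lemma 1 with $p=f(x)$ shows that $f'(x)\ne0$. Since $\varphi_x$ has real coefficients, the Koebe transform
$$f^{[x]}(q)=\big(f(\varphi_x(q))-f(x)\big)\big((1-x^2)f'(x)\big)^{-1} \tag{7}$$
belongs to $\mathcal S$.

## 5. A superharmonic function and growth on the real axis

A normalized univalent function with real coefficients has positive imaginary part in $\mathbb D^+$, as Dieudonné and Rogosinski exploited. We construct a substitute for this positive harmonic function for every $f\in\mathcal S$.

Fix $z\in\mathbb D^+$. Write $F'(z)$ as a complex multiple of $\alpha e_1+i\beta e_2$, where $e_1,e_2\in\mathbb R^4$ are orthonormal, $\alpha>0$ and $\alpha\ge\beta\ge0$. Write $Y(z)=Y_1e_1+Y_2e_2+Y_\perp$ with $Y_\perp\perp e_1,e_2$.

**Lemma 3.** $(\alpha^2-\beta^2)Y_1^2>\beta^2|Y_\perp|^2$.

*Proof.* Let $\xi\perp Y$ with $|\xi|\le|Y|$. By (1), $z$ is a zero of $N(F-p)+t$ for $p=X(z)+\xi$ and $t=|Y|^2-|\xi|^2$. By Lemma 1 it is simple, so
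$$\langle\alpha e_1+i\beta e_2,\,iY-\xi\rangle\ne0. \tag{8}$$
Put $d=\alpha^2-\beta^2$, and suppose that $dY_1^2\le\beta^2|Y_\perp|^2$. If $\beta=0$, then $\xi=0$ violates (8). If $\beta>0$ and $Y_\perp\ne0$, take
$$\xi=-\frac\beta\alpha Y_2e_1+\frac\alpha\beta Y_1e_2-\frac{dY_1Y_2}{\alpha\beta|Y_\perp|^2}Y_\perp .$$
Then $\xi\perp Y$, the expression in (8) vanishes, and
$$|\xi|^2-|Y|^2=\Big(\frac{dY_1^2}{\beta^2}-|Y_\perp|^2\Big)\Big(1+\frac{dY_2^2}{\alpha^2|Y_\perp|^2}\Big)\le0,$$
a contradiction. If $\beta>0$ and $Y_\perp=0$, then $dY_1=0$, and the same $\xi$ without its last term violates (8). ∎

The simple zero in this proof also shows that $F'(z)\neq0$, and Lemma 3 gives $\alpha>\beta$. So $N(F')\ne0$ off the real axis. On the real axis $N(F')=|f'|^2>0$. We may therefore define on $\mathbb D$
$$T=\frac{F'}{\sqrt{N(F')}},\qquad A=\operatorname{Re}T,\qquad U=\frac{\langle A,Y\rangle}{|A|^2},$$
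taking the square root that is positive on the real axis. Here $|A|\ge1$ because $N(T)=1$. On the real axis, $U=0$ and $\partial_yU=|f'|$.

**Proposition 4.** *$U$ is positive and superharmonic in $\mathbb D^+$.*

*Proof.* At a given point write $T=\alpha e_1+i\beta e_2$ with $\alpha^2-\beta^2=1$. By Lemma 3, $U$ has no zero in $\mathbb D^+$. It is positive near $0$, so throughout $\mathbb D^+$ we have $U>0$ and
$$Y_1>\beta|Y_\perp|. \tag{9}$$

Put $V=A/|A|^2$ and $k=\langle A,T'\rangle$, and let $\partial=\partial/\partial z$. Since $\langle T,T'\rangle=0$,
$$\partial|A|^2=k,\qquad \langle T',\bar T\rangle=2k,\qquad \bar\partial k=\tfrac12|T'|^2,\qquad \partial V=\frac{T'}{2|A|^2}-\frac{kA}{|A|^4}.$$
Hence $\langle\partial V,\bar T\rangle=0$. Since $Y$ is harmonic and $\bar\partial Y$ is a multiple of $\bar T$, it follows that $\Delta U=4\langle\bar\partial\partial V,Y\rangle$. Moreover,
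$$\bar\partial\partial V=-\frac{\operatorname{Re}(\bar kT')}{\alpha^4}-\frac{|T'|^2A}{2\alpha^4}+\frac{2|k|^2A}{\alpha^6}.$$

Write $T'=\lambda e_1+\mu e_2+W$, with $W\in\mathbb C^4$ orthogonal to $e_1,e_2$. Then $k=\alpha\lambda$ and $\alpha\lambda+i\beta\mu=0$. With $\nu=|\mu|/\alpha$, we get $|\lambda|=\beta\nu$, $|\mu|^2-|\lambda|^2=\nu^2$ and $\operatorname{Re}(\bar\lambda\mu)=0$. Substitution and (9) give
$$-\frac{\alpha^3}2\Delta U=(\nu^2+|W|^2)Y_1+2\operatorname{Re}\big(\bar\lambda\langle W,Y_\perp\rangle\big)\ge(\nu-|W|)^2Y_1\ge0.\qquad∎$$

By compactness of $\mathcal S$, we have $U\ge c$ on $|z-i/2|\le1/4$. Outside this disc, the minimum principle gives $U\ge c\,\Gamma$, where $\Gamma$ is the Green function of $\mathbb D^+$ with pole $i/2$. The Koebe function $\kappa(z)=z/(1-z)^2$ maps $\mathbb D^+$ onto the upper half-plane, so
$$\partial_y\Gamma(x)=\frac{2\kappa'(x)\operatorname{Im}\kappa(i/2)}{|\kappa(x)-\kappa(i/2)|^2}\ge c(1-x^2).$$
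Thus $|f'(x)|\ge c(1-x^2)$ for all $f\in\mathcal S$ and $x\in(-1,1)$.

Apply this to $f^{[x]}$ at $-x$, where its derivative has modulus $(1-x^2)^{-2}|f'(x)|^{-1}$. After an integration we obtain
$$|f'(x)|\le C(1-x^2)^{-3},\qquad |f(x)|\le C(1-x^2)^{-2}\qquad(-1<x<1). \tag{10}$$

## 6. Growth on the imaginary axis

Let $\mathcal F$ be the class of holomorphic maps $G:\mathbb D\to\mathbb C^4$, $G\not\equiv0$, such that:

- each $N(G-p)+t$, with $p\in\mathbb R^4$ and $t\ge0$, has at most one zero or vanishes identically;
- $N(G)$ has no zero or vanishes identically.

This class is invariant under multiplication by positive constants and under all automorphisms of $\mathbb D$. By Lemma 1, it contains $F\circ\psi$ whenever $f\in\mathcal S$ and $\psi:\mathbb D\to\mathbb D^+$ is univalent.

Put $\|G\|=\max_{|w|\le1/2}|G(w)|$. By Lemma 2 and Hurwitz's theorem, $\mathcal F_1=\{G\in\mathcal F:\|G\|=1\}$ is compact.

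We use a theorem of Hayman ([H1]; see also [H2, Ch. 4]): *if $g$ is holomorphic and zero-free in $\mathbb D$ and omits a value on every circle centred at $0$, then $|g'(0)|\le4|g(0)|$.* If $G\in\mathcal F$ and $N(G)\not\equiv0$, then $\sqrt{N(G)}$ omits at least one of $\pm iR$ for each $R>0$. Hence
$$\Big|\frac{N(G)'}{N(G)}\Big|\le\frac8{1-|w|^2}. \tag{11}$$
In particular $|N(G(1/3))|\le16|N(G(0))|$. We need a strict improvement.

**Lemma 5.** *There is $\delta\in(0,1)$ such that $|N(G(1/3))|\le2^{4-2\delta}|N(G(0))|$ for all $G\in\mathcal F$.*

*Proof.* Otherwise there are $G_k\in\mathcal F_1$ with $\epsilon_k=|N(G_k(0))|\in(0,1]$ such that $M_k=N(G_k)/\epsilon_k$ satisfies $|M_k(1/3)|\to16$. By compactness and (11), we may assume that $G_k\to G\in\mathcal F_1$, $\epsilon_k\to\epsilon$ and $M_k\to M$. Then $N(G)=\epsilon M$.

The bound (11) forces $M'/M=8/(1-w^2)$ on $[0,1/3]$. So $M=\omega s^4$ with $|\omega|=1$, in the coordinate $s=(1+w)/(1-w)$ on the right half-plane.

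Apply the definition of $\mathcal F$ to $G_k$ with the point $\epsilon_kp$, divide by $\epsilon_k$, and pass to the limit. We find that for $t\ge|p|^2$ the function
$$M-2\langle G,p\rangle+t \tag{12}$$
has at most one zero or vanishes identically. Taking $p=0$ and $t=1$ forces $\omega=-1$. By Rouché's theorem, there is $\eta\in(0,1/2)$ such that (12) has an isolated zero in $|s-1|<1/2$ whenever $|p|\le\eta$ and $|t-1|\le\eta$. For these parameters it has no zero in $\Omega=\{|s-i|<1/2,\ \operatorname{Re}s>0\}$.

Let $G_e=\langle G,e\rangle$ for a unit vector $e$. Then $G_e/(1-s^4)$ omits the ray $[1/(2\eta),\infty)$ in $\Omega$. So $G_e$ is a quotient of bounded holomorphic functions there, and it has finite nontangential limits almost everywhere on the diameter of $\Omega$.

Suppose such a limit is non-real at a point $s_0$ with $|s_0^4-1|<\eta$. For $s\to s_0$ nontangentially, put
$$a=-\frac{\operatorname{Im}s^4}{2\operatorname{Im}G_e(s)},\qquad t=s^4+2aG_e(s).$$
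These numbers are real, $a\to0$, and $t\to s_0^4$. With $p=ae$, the function (12) vanishes at $s\in\Omega$, which is impossible.

Thus $G$ has real boundary values almost everywhere near $i$. There $|G|^2=N(G)=-\epsilon s_0^4\le0$, so these values are zero. The boundary uniqueness theorem gives $G\equiv0$, contradicting $\|G\|=1$. ∎

From now on we use the strip coordinate $\zeta=x+iy$, $|y|<\pi/2$, where $w=\tanh(\zeta/2)$. Put $m(x)=\|G(\cdot+x)\|$. Translation by $\log2$ corresponds to $\varphi=\varphi_{1/3}$. Iterating Lemma 5 and using (11), we get
$$|N(G(x+iy))|^{1/2}\le\frac{Ce^{(2-\delta)x}}{\cos^2y}\qquad(G\in\mathcal F_1,\ x\ge0). \tag{13}$$

We also have
$$\int_{-\pi/2}^{\pi/2}\big(\log|G(x+iy)|-\log m(x)\big)^2dy\le C\qquad(G\in\mathcal F,\ x\in\mathbb R). \tag{14}$$
By invariance, it suffices to bound $\int_0^1\log^2|G(w)|\,dw$ on $\mathcal F_1$. The class $\mathcal F_1$ is locally bounded, and some coordinate of $G$ reaches modulus $1/2$ in $|w|\le1/2$. By Jensen's formula, this coordinate has boundedly many zeros in $|w|\le3/4$. Dividing them out and using Harnack's inequality gives $\int_0^{1/3}\log^2|G|\le C$.

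Compactness also gives $|\log\|G\circ\varphi\||\le C$ on $\mathcal F_1$. The intervals $\varphi^j([0,1/3])$, $j\ge0$, tile $[0,1)$, and $(\varphi^j)'\le C2^{-j}$ on $[0,1/3]$. So the integral over $[0,1)$ is at most $C\sum2^{-j}(1+j)^2$. This proves (14).

For the rest of this section, let $G=X+iY$ be a positive multiple of $F\circ\psi$, where $f\in\mathcal S$ and $\psi$ maps the strip univalently into $\mathbb D^+$. Then $(\zeta,I)\mapsto p=X+IY$ is injective, and (4) holds with $G$ in place of $F$.

Let $\sigma$ and $\sigma_-$ be the maximum and minimum of $|p|$ on the sphere $X+\mathbb SY$. Their squares are $|X|^2+|Y|^2\pm2|X\wedge Y|$. Hence
$$|G|\le\sigma\le\sqrt2|G|,\qquad \sigma\sigma_-=|N(G)|.$$
Put $u=\log\sigma$, which is locally Lipschitz, and $\varepsilon=\max(1,\sigma_-)/\sigma$.

**Lemma 6.** *There is an absolute constant $C_0\ge2$ such that, for all $\Lambda>0$,*
$$\iint_{u<\Lambda}(1-C_0\varepsilon)_+|\nabla u|^2\,dx\,dy\le2\pi\Lambda.$$

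*Proof.* Consider a point $\zeta$ with $\varepsilon<1/2$. Let $\ell(p)=\langle G',G-p\rangle$, and let $p_+$ be the point of the sphere with $|p_+|=\sigma$. It depends smoothly on $\zeta$. Differentiating $N(G-p_+)=0$ gives
$$\ell(p_+)\,d\zeta=\langle G-p_+,dp_+\rangle.$$
The real and imaginary parts of $G-p_+$ are orthogonal, have length $|Y|$, and span the normal plane of the sphere at $p_+$. That plane contains the vector $p_+$. Since also $2|Y|\ge\sigma-\sigma_-$,
$$|\ell(p_+)|\ge|Y||\nabla\sigma|\ge\tfrac12(1-\varepsilon)\sigma^2|\nabla u|.$$

The function $\tau=|p|^2/\sigma^2$ is affine in $I$. Under $dI$ it therefore has constant density, at least $4\pi$, on $[\sigma_-^2/\sigma^2,1]$. Since $\ell$ is also affine in $I$, its mean on a level circle of $\tau$ is $\tau\ell(p_+)+(1-\tau)a$ for some $a\in\mathbb C$. Hence
$$\int_{|p|\ge1}\frac{|\ell|^2}{|p|^4}\,dI\ge\frac{4\pi}{\sigma^4}\int_{\varepsilon^2}^1\big|\ell(p_+)+a(\tau^{-1}-1)\big|^2d\tau .$$

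On $[\varepsilon^2,1]$, the function $\tau^{-1}-1$ has integral at most $2\log(1/\varepsilon)$, and its square has integral at least $c\varepsilon^{-2}$. Minimizing over $a$ shows that the last integral is at least $|\ell(p_+)|^2(1-\varepsilon^2-C\varepsilon^2\log^2\varepsilon)$. Thus
$$\int_{|p|\ge1}\frac{|\ell|^2}{|p|^4}\,dI\ge\pi(1-C_0\varepsilon)_+|\nabla u|^2.$$
Integrate over $\{u<\Lambda\}$. By (4) and injectivity, the left side contributes at most $\int_{1\le|p|\le e^\Lambda}|p|^{-4}dp=2\pi^2\Lambda$. ∎

**Proposition 7.** *$m(L)\le Ce^{2L}m(0)$ for all $L\ge0$.*

*Proof.* Move the origin to a minimum point of $m(x)e^{-2x}$ on $[0,L]$, and rescale $G$. This reduces the claim to the case where $L>0$, $m(0)=1$, and $m(x)\ge e^{2x}$ on $[0,L]$. Put $\Lambda=\log m(L)\ge2L$.

By (13) and $\sigma_-\le|N(G)|^{1/2}$, there is an absolute constant $C_1\ge1$ such that
$$P:=\frac{C_1e^{(2-\delta)x}}{\cos^2y}\ge C_0\max(1,\sigma_-)$$
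on the rectangle $R=[0,L]\times(-\pi/2,\pi/2)$. Define
$$v=\min(u,\Lambda),\qquad \gamma=v-\log P,\qquad \theta=\min(1,e^{-\gamma}).$$
Where $u<\Lambda$ we have $1-\theta\le(1-C_0\varepsilon)_+$, and elsewhere $\nabla v=0$ almost everywhere. Lemma 6 and Cauchy–Schwarz give
$$\iint_R(1-\theta)v_x\le\sqrt{\pi L}\sqrt{2\pi\Lambda}\le\pi(L+\Lambda/2). \tag{15}$$

Let $E=|u-\log m(x)|+\log(C_1/\cos^2y)$. By (14), $\int E^2dy\le C$ for each $x$. Moreover,
$$\gamma\ge\delta x-E,\qquad \gamma(0,y)\le E(0,y),\qquad \gamma(L,y)\ge\Lambda-(2-\delta)L-E(L,y).$$
The first inequality and Chebyshev's inequality give $\int\theta\,dy\le C(1+x)^{-2}$. Hence $\iint_R\theta\le C$.

Let $\Theta(t)=\int_0^t(1-e^{-s})_+\,ds$, so that $t-1\le\Theta(t)\le t_+$. Then
$$(1-\theta)v_x=\partial_x\Theta(\gamma)+(2-\delta)(1-\theta).$$
The integral of this expression over $R$ is at least
$$\pi\big(\Lambda-(2-\delta)L\big)+\pi(2-\delta)L-C=\pi\Lambda-C.$$
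Comparison with (15) gives $\Lambda\le2L+C$. ∎

Apply this to $G=F\circ\psi$ with $\psi(\zeta)=\frac i4(3+\tanh(\zeta/2))$. By compactness of $\mathcal S$, $m(0)\le C$, and $|F|\le C$ on $|z|\le3/4$. If $\psi(L)=it$ with $t\ge3/4$, then $e^L\le1/(1-t)$. Using the symmetry of $F$, we conclude that
$$|F(it)|\le C(1-t^2)^{-2}\qquad(f\in\mathcal S,\ -1<t<1). \tag{16}$$

## 7. End of the proof of Theorem B

**Growth.** Every $q\in\mathbb B$ has the form $\varphi_x(tI)$ with $x,t\in(-1,1)$ and $I\in\mathbb S$, and then $1-|q|^2\le(1-x^2)(1-t^2)$. By (7), (10), and (16) applied to $f^{[x]}$,
$$|f(q)|\le|f(x)|+(1-x^2)|f'(x)||f^{[x]}(tI)|\le\frac C{(1-x^2)^2(1-t^2)^2}\le\frac C{(1-|q|)^2}.$$
Together with the estimate near $0$ from §4, this gives
$$|f(q)|\le\frac{C|q|}{(1-|q|)^2}. \tag{17}$$

**Coefficients.** Fix a unit vector $e$ and $r\in(0,1)$. For real $s\ne0$, put
$$J(s)=\frac1{2\pi}\int_0^{2\pi}\log\frac{|N(F(re^{i\vartheta})-se)|}{s^2}\,d\vartheta.$$
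By Jensen's formula and Lemma 1, $J(s)=0$ unless $se=f(q)$ with $|q|<r$. In that case (17) gives $|s|\le C(1-r)^{-2}$ and
$$J(s)=2\log\frac r{|q|}\le\frac{2(1-|q|)}{\sqrt{|q|}}\le C|s|^{-1/2}.$$
Hence $\int_{\mathbb R}J(s)\,ds\le C/(1-r)$.

At each point of the circle, factor $N(F-se)=(s-\lambda_1)(s-\lambda_2)$, so that $\lambda_1+\lambda_2=2\langle F,e\rangle$. We use the elementary identity
$$\int_0^\infty\log|1-\lambda^2/s^2|\,ds=\pi|\operatorname{Im}\lambda|.$$
The integral of the absolute value of its integrand is at most $C|\lambda|$, so Fubini's theorem applies. It gives
$$\int_0^{2\pi}|\langle Y,e\rangle|\,d\vartheta\le\frac12\int_0^{2\pi}\big(|\operatorname{Im}\lambda_1|+|\operatorname{Im}\lambda_2|\big)\,d\vartheta=\int_0^\infty\big(J(s)+J(-s)\big)\,ds\le\frac C{1-r}.$$
Finally,
$$r^n\langle a_n,e\rangle=\frac1\pi\int_0^{2\pi}\langle Y(re^{i\vartheta}),e\rangle\sin n\vartheta\,d\vartheta.$$
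For $n\ge2$, take $r=1-1/n$ and $e$ parallel to $a_n$. This gives $|a_n|\le Cn$. ∎

## References

- [BS] C. Bisi, C. Stoppato, *Landau's theorem for slice regular functions on the quaternionic unit ball*, arXiv:1701.08112.
- [DGS] C. Della Rocchetta, G. Gentili, G. Sarfatti, *A Bloch-Landau theorem for slice regular functions*, arXiv:1404.3117.
- [GGS] S. G. Gal, J. O. González-Cervantes, I. Sabadini, *On some geometric properties of slice regular functions of a quaternion variable*, arXiv:1410.2623.
- [GP] R. Ghiloni, A. Perotti, *On a class of orientation-preserving maps of $\mathbb R^4$*, J. Geom. Anal. 31 (2021), 2383–2415.
- [H1] W. K. Hayman, *Some applications of the transfinite diameter to the theory of functions*, J. Analyse Math. 1 (1951), 155–179.
- [H2] W. K. Hayman, *Multivalent Functions*, 2nd ed., Cambridge University Press, 1994.
- [P] A. Perotti, *A local Cauchy integral formula for slice-regular functions*, arXiv preprint, May 2021.
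- [RW] G. Ren, X. Wang, *The growth and distortion theorems for slice monogenic functions*, arXiv:1410.4369.
- [XR] Z. Xu, G. Ren, *Slice starlike functions over quaternions*, arXiv:1611.10234.
- [XW] Z. Xu, X. Wang, *On two Bloch type theorems for quaternionic slice regular functions*, arXiv:1601.02338.
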